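# Conductance distribution of a quantum dot with non-ideal many-channel leads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the conductance distribution of a chaotic quantum dot, far tails included, to leading exponential order in the number of modes per lead and for all three symmetry classes. With a barrier of arbitrary transparency $\Gamma$ in one lead, the large-deviation function is the minimum energy of a two-component Coulomb gas. We find it in closed form at every conductance for $\Gamma\ge 2/5$, and below the mean for all $\Gamma$. The lower of the two phase transitions known for ballistic leads disappears below $\Gamma_c=10-\frac{15}{4}\sqrt6\approx0.814$. With opaque barriers in both leads we obtain the whole function, which is Gaussian from $3/4$ to $3$ times the mean.

---

The conductance of a chaotic quantum dot varies from one sample to the next, and its distribution depends on how the dot is contacted. Brouwer and Beenakker [1] found this distribution for single-channel leads of arbitrary transparency $\Gamma$, connecting the ballistic result [2] with the tunneling limit [3]. With $N$ modes per lead the problem is harder, because the dimensionless conductance $g=\sum_jT_j$ is a sum of $N$ correlated transmission eigenvalues. Its mean and variance are known for large $N$ [4], but they say nothing about samples in which $g$ deviates from its mean by an amount of order $N$. Two lines of work go further.

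Vidal and Kanzieper [5], and Jarosz, Vidal, and Kanzieper [6], derived the joint density of the $T_j$ when one of the leads is non-ideal. Moments of $g$ have been obtained as series in $1-\Gamma$, for one barrier from this density [7] and for two barriers semiclassically [8]. (Ref. [9] is a recent review.) These results do not give the distribution of $g$ for large $N$.

Vivo, Majumdar, and Bohigas [10] did find that distribution, but for ballistic leads. It has the form

$$P(g)\approx\exp\left[-\tfrac12\beta N^2\,\Phi(g/N)\right],\tag{1}$$

where $\beta=1,2,4$ is the symmetry index and

$$\Phi(x)=\begin{cases}\frac12-\ln 4x, & x\le\frac14,\\ 8(x-\frac12)^2, & \frac14\le x\le\frac34,\\ \frac12-\ln 4(1-x), & x\ge\frac34.\end{cases}\tag{2}$$

The third derivative of $\Phi$ jumps at the two junctions. We know of no corresponding result for $\Gamma<1$.

Here we supply the many-channel counterpart of Ref. [1] in two geometries. In the first, one lead has a barrier of arbitrary transparency and the other is ideal. We prove Eq. (1) and determine how Eq. (2) deforms as the barrier closes. The two tails respond differently: the upper transition persists throughout $\Gamma\ge2/5$, while the lower one first splits in two and then disappears. In the second geometry both leads have barriers, as in Ref. [1], and we solve the tunneling limit. Throughout, Eq. (1) means that $-(2/\beta N^2)\ln{\rm Prob}(g/N\in J)\to\inf_J\Phi$ as $N\to\infty$, for every open interval $J$.

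We consider non-interacting electrons at zero temperature. The $2N\times2N$ scattering matrix is distributed according to the Poisson kernel [11],

$$P(S)\propto|\det(1-\bar S^\dagger S)|^{-2\alpha},\qquad \alpha=\beta N+1-\tfrac12\beta .\tag{3}$$

The matrix $\bar S$ is diagonal, with entries $\sqrt{1-\Gamma}$ for modes with a barrier and $0$ for ideal modes. For $\beta=4$, determinants and traces count each Kramers pair once.

We begin with one barrier, and define

$$\epsilon=\frac{\Gamma}{1-\Gamma},\qquad u_j=\frac{1+\epsilon}{T_j+\epsilon},\qquad L=\tfrac12\beta N .$$

Let $\Delta$ denote the Vandermonde determinant. For integer $L$ (see note [12] otherwise), Ref. [6] gives

$$P(\{T_j\})\propto|\Delta(T)|^\beta\prod_{j=1}^NT_j^{\beta/2-1}u_j^{\alpha}\int_{[0,1]^L}\!dv\,|\Delta(v)|^{4/\beta}\prod_{i=1}^L[v_i(1-v_i)]^{2/\beta-1}\prod_{i,j}(u_j-v_i).$$

If we change variables from $T_j$ to $u_j$, all powers of $u_j$ cancel. What remains is a gas of two species,

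$$P(u,v)\propto|\Delta(u)|^\beta|\Delta(v)|^{4/\beta}\prod_{i,j}(u_j-v_i)\prod_j(1-\Gamma u_j)^{\beta/2-1}\prod_i[v_i(1-v_i)]^{2/\beta-1},\tag{4}$$

on the adjacent intervals $1\le u_j\le1/\Gamma$ and $0\le v_i\le1$. For $\beta=2$ this is an Angelesco ensemble [13].

Let $\mu$ and $\nu$ be the normalized densities of the two species, and put $I(\mu,\nu)=-\iint\ln|u-v|\,d\mu(u)\,d\nu(v)$. For each $\beta$ the weight (4) is $\exp(-\frac12\beta N^2\mathcal E)$ to leading order, with

$$\mathcal E=I(\mu,\mu)+I(\nu,\nu)+I(\mu,\nu).\tag{5}$$

More precisely [14], the limit of $-(2/\beta N^2)\ln\langle e^{-\beta Nsg/2}\rangle$ is $\min(\mathcal E+sx)-\min\mathcal E$, where $x=\int T\,d\mu$.

The functional $2\mathcal E=I(\mu,\mu)+I(\nu,\nu)+I(\mu+\nu,\mu+\nu)$ is strictly convex. The minimizer is therefore unique and continuous in $s$, and the limit is differentiable in $s$. The Gärtner–Ellis theorem [15] then gives Eq. (1) for all $\Gamma$, with

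$$\Phi(x)=\min\left\{\mathcal E:\ \textstyle\int T\,d\mu=x\right\}-\min\mathcal E,\qquad d\Phi=-s\,dx.\tag{6}$$

To solve the minimization we return to the $T$-plane. There $\mu$ lives on $[0,1]$ and $\nu$ on $[1,\infty)$. Up to a constant, Eq. (5) acquires the extra term $3\int\ln(T+\epsilon)\,d(\mu+\nu)$.

We first locate the supports. Let $[t_-,t_+]$ be the smallest interval carrying $\mu$, and map it linearly onto $-1\le t\le1$. The point $T=-\epsilon$ goes to $-z_0$ with $z_0\ge1+2\epsilon$, and a point $W\ge1$ goes to $z_W\ge1$. The signed unit charge that makes the total potential constant on this interval has density $f(t)/\pi\sqrt{1-t^2}$, where

$$f(t)=-\tfrac14s(t_+-t_-)\,t+\tfrac32K_{-z_0}(t)-\tfrac12\int K_{z_W}(t)\,d\nu(W),\qquad K_z(t)=\frac{\sqrt{z^2-1}}{|z-t|}.\tag{7}$$

The measure $\mu$ is bounded by the positive part of this charge [16], so $f(\pm1)\ge0$. If $f>0$ in between, the charge is $\mu$ itself and the support is the whole interval. This is so in two cases.

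The first case is $s\ge0$, because $(z_0+t)f(t)$ is then strictly concave.

The second case is $\Gamma\ge2/5$, for any $s$. Subtracting $\frac32K_{-z_0}$ from its chord gives

$$\chi(t)=\frac{3(1-t^2)}{2\sqrt{z_0^2-1}\,(z_0+t)}\le\frac{3(1-|t|)}{\sqrt{z_0^2-1}\,(z_0-1)}.$$

The sum $f+\chi$ is concave and non-negative at $t=\pm1$. Its average with weight $1/\pi\sqrt{1-t^2}$ is $\frac32z_0/\sqrt{z_0^2-1}-\frac12$, which exceeds $z_0/\sqrt{z_0^2-1}$. By Jensen's inequality its value at $t=0$ is at least this average, so

$$f+\chi\ge\frac{(1-|t|)\,z_0}{\sqrt{z_0^2-1}}.$$

Hence $f>0$ inside the interval if $z_0(z_0-1)>3$. This holds for $\Gamma\ge2/5$, where $z_0\ge7/3$.

For $\nu$ we argue in the variable $v$. The analogue of $f$ is then $\frac32-\frac12\int K\,d\mu$, which is always strictly concave. The repulsion from $\mu$ pushes the support against $v=0$, so in the $T$-plane it is an interval $[b,\infty)$.

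From now on we assume one of the two cases. With $m_\mu(T)=\int d\mu(T')/(T-T')$ and similarly $m_\nu$, define

$$y_0=\frac{3}{T+\epsilon}-m_\mu-m_\nu,\qquad y_1=m_\mu-s,\qquad y_2=m_\nu.\tag{8}$$

The equilibrium conditions say that $y_0$ continues into $y_1$ across $[t_-,t_+]$ and into $y_2$ across $[b,\infty)$. As in the Angelesco problem without external field [13], the three functions form a single function $y$ on a three-sheeted surface of genus zero.

We choose a coordinate $\zeta$ on this surface. Let $\zeta=\infty$ be the point $T=\infty$ of sheet 1, let $\zeta=0$ be the branch point at infinity, and let $\zeta=-1$ be the point $T=-\epsilon$ of sheet 0. Then $T(\zeta)$ is a real rational function with a simple pole at $\infty$ and a double pole at $0$. Its three finite critical points therefore sum to zero.

Following $T$ along the real $\zeta$-axis shows where they lie. The edge $t_-$ is at a point $-r<-1$. The edges $t_+$ and $b$ are at positive points, the larger of which belongs to $t_+$. We call the positive points $p$ and $q$, in either order. Thus

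$$T(\zeta)=C+D\left(\zeta+\frac{\ell}{\zeta}-\frac{k}{\zeta^2}\right),\qquad r=p+q,\quad\ell=p^2+pq+q^2,\quad k=\tfrac12pqr,\tag{9}$$

with $D>0$ and $C=D(1+\ell+k)-\epsilon$. At a critical point $c$ one has $T(c)+\epsilon=D(c+1)^2(1+k/c^2)$.

The differential $y\,dT$ has poles only at $\zeta=-1,0,\infty$ [17], and Eq. (8) fixes their principal parts. Hence

$$y\,dT=[h(\zeta)-\sigma]\,d\zeta,\qquad h(\zeta)=\frac{3}{1+\zeta}-\frac2\zeta,\qquad\sigma=sD.\tag{10}$$

Comparison with $y_1=-s+1/T+x/T^2+\dots$ gives $x$, and integration of Eq. (10) gives the energy [18]. The result is

$$x=D\,(\ell+k-2-\sigma\ell)-\epsilon,\tag{11}$$

$$\Phi=\tfrac12\sigma^2\ell+\ln\frac{4D^3}{k\,\epsilon^2(1+\epsilon)^2}+\tfrac92\ln\frac{(1+p)(1+q)(r-1)}{3}.\tag{12}$$

It remains to fix $p$, $q$, $D$, and $\sigma$. An edge that does not touch $T=0$ or $T=1$ is soft, meaning that the density vanishes there and $h=\sigma$. At least one of the positive critical points satisfies $h=\sigma$ [17], and we call it $q$. Since

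$$h(\zeta)-h(q)=\frac{(\zeta-q)\,[6-(\zeta-2)(q-2)]}{\zeta(1+\zeta)\,q(1+q)},$$

at most one other edge can be soft. At a hard edge the residue of $y(\zeta)$ must be non-negative, because the densities are. Introduce

$$\Lambda(p,q)=\frac{T(p)-T(-r)}{T(p)+\epsilon}=\frac{(2p+q)^3}{r\,(p+1)^2(2p+qr)}.\tag{13}$$

There are then three possibilities, each with $\sigma=h(q)$:

(a) $T(-r)=0$ and $T(p)=1$. Then $\Lambda(p,q)=1-\Gamma$, subject to $(p-2)(q-2)\le6$ and $(2-q)(r+2)\le6$.

(b) $T(-r)=0$ and $p$ is soft. Then $(p-2)(q-2)=6$, subject to $\Lambda(p,q)\le1-\Gamma\le\Lambda(q,p)$, where we take $p>q$.

(c) $T(p)=1$ and $-r$ is soft. Then $(2-q)(r+2)=6$, subject to $\Lambda(p,q)\le1-\Gamma$.

The remaining parameter is

$$D=\frac{\epsilon\,r^2}{(r-1)^2(r^2+k)}\ \ \text{in (a) and (b)},\qquad D=\frac{(1+\epsilon)\,p^2}{(p+1)^2(p^2+k)}\ \ \text{in (c)}.\tag{14}$$

For each $\Gamma$ these conditions define a single curve. To see this, note that $r>1$ implies

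$$\frac{\partial\ln\Lambda}{\partial p}=-\frac{2(r-1)\,[(2+q)pr+q^2(q-1)]}{(2p+q)\,r\,(p+1)(2p+qr)}<0.$$

As $p$ runs over $p>\max(0,1-q)$, the function $\Lambda$ falls from 1 to 0. The equation in (a) therefore defines an analytic function $p(q)$ for all $q>0$.

The first inequality in (a) matters only for $q>2$, and the second only for $q<2$. They require that $\Lambda$, evaluated at the same $q$ on the curve in (b) or (c) respectively, is at most $1-\Gamma$. On those two curves $\Lambda$ equals

$$\Lambda_b=\frac{4(p^2-p+1)^3}{(p^2+2)(p+1)^2(2p^3-3p^2+6p+2)},\qquad\Lambda_c=\frac{4(r^2+r+1)^3}{r\,(r^2+r+4)^2(2r^2-r+2)},\tag{15}$$

with $p>2$ and $r>1$. The derivatives of $\Lambda_b$ and $\Lambda_c$ have the signs of

$$-(p^2-4p-2)(p^2-p+4)(2p^3+3p-4)\quad\text{and}\quad-(r-1)(r^2+4r-2)(2r^3+3r+4).$$

Thus $\Lambda_c$ decreases from 1 to 0. Piece (a) ends at a single value $q<2$, where (c) takes over.

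The function $\Lambda_b$ rises from $1/9$ at $p=2$ to a maximum at $p=2+\sqrt6$, and then falls to 0. The maximum equals $1-\Gamma_c$, with

$$\Gamma_c=10-\tfrac{15}{4}\sqrt6\approx0.814.\tag{16}$$

For $\Gamma\le\Gamma_c$ piece (a) contains all $q>2$. For $\Gamma>\Gamma_c$ one interval of $q$ is missing from it, and (b) takes its place.

The conditions (a)–(c) are also sufficient. On the curve just described, $s=\sigma/D$ is continuous, vanishes only at $q=2$, and tends to $\pm\infty$ at the two ends. Each minimizer corresponds to exactly one point of the curve, and this point moves continuously with $s$. It starts at $q=2$ and escapes to an end of the curve as $|s|\to\infty$, so it visits every point in between.

We conclude that Eqs. (11)–(14) give $\Phi(x)$ in parametric form for all $0<x<1$ if $\Gamma\ge2/5$, and for all $x$ below the mean at any $\Gamma$. In the tails they simplify to

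$$\text{(b)}\quad x=\frac{\epsilon\,(r^3-3r-1)}{(r+1)(r-1)^2(2r+1)},\qquad s=\frac{(r-1)^2(2r+1)}{\epsilon\,r(r+1)},\tag{17}$$

$$\text{(c)}\quad1-x=\frac{(1+\epsilon)(p^3-3p+1)}{(p-1)(p+1)^2(2p-1)},\qquad s=-\frac{(p+1)^2(2p-1)}{(1+\epsilon)\,p(p-1)}.\tag{18}$$

On all three pieces $\Phi''=1/(D^2\ell)$. This is continuous at the junctions, whereas $\Phi'''$ jumps there [19].

Several known results follow as special cases. The minimum of $\Phi$ lies at $q=2$, $p=2\epsilon$, where

$$x=\frac{\Gamma}{1+\Gamma},\qquad\frac{2}{\beta\,\Phi''}=\frac{8\,\Gamma^2(1-\Gamma+\Gamma^2)}{\beta\,(1+\Gamma)^6}.\tag{19}$$

These agree with the values of $\langle g\rangle/N$ and ${\rm Var}\,g$ in Ref. [4]. For $\Gamma\to1$ the junctions occur at $p\simeq2\epsilon$ and approach $x=\frac14$ and $x=\frac34$, and Eq. (12) reduces to Eq. (2).

The lower half of the distribution changes qualitatively as the barrier closes. For $\Gamma\ge8/9$ there is one transition, as for ballistic leads. For $\Gamma_c<\Gamma<8/9$ there are two, because piece (a) returns at small $x$. The two merge at $\Gamma_c$, and for smaller $\Gamma$ the single expression (a) holds from the mean down to $x=0$. A gap in the transmission eigenvalues below $T=1$ still opens when $p$ crosses $q$, but this no longer changes the formula for $\Phi$. For typical samples that crossing occurs at $\Gamma=\frac12$, as known from circuit theory [20].

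The threshold $2/5$ is nearly optimal for the single-interval solution. The function $s(p)$ in Eq. (18) has a turning point where $2p^3-6p^2+3p=1$, at $p\approx2.48$. This point belongs to piece (c) when $\Gamma<0.38$. The minimizer cannot traverse such a curve with $s$ monotonic, so for these barriers the support of $\mu$ must split at some $s<0$.

We now turn to barriers in both leads, with $N\to\infty$ followed by $\Gamma\to0$. The mean conductance is $\bar g=\frac12N\Gamma$. We will show that

$$P(g)\approx\exp\left[-\beta\bar g^2\,\Psi(g/\bar g)\right].\tag{20}$$

This means that the upper and lower large-$N$ limits of $-(\beta\bar g^2)^{-1}\ln{\rm Prob}(g/\bar g\in J)$ both tend to $\inf_J\Psi$ as $\Gamma\to0$. The argument makes quantitative the idea that the conductance counts the levels within one level width of the Fermi energy [21].

Put $M=2N$ and $\kappa=(1-\sqrt{1-\Gamma})/(1+\sqrt{1-\Gamma})$, so that $M\kappa/\bar g\to1$ as $\Gamma\to0$. The kernel (3) now depends only on the eigenvalues $e^{i\theta_j}$ of $S$. The eigenvector matrix $O$ is independent of them and is uniformly distributed in the orthogonal, unitary, or symplectic group.

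Let $\xi_j=\cot\frac12\theta_j$. The angles $2\,{\rm arccot}(\kappa\xi_j)$ are distributed as in the circular ensemble. We write the density of the $\xi_j$ as

$$\frac{M\kappa}{\pi}\left[\frac{1}{1+\kappa^2\xi^2}+\eta(\xi)\right],\qquad\int\eta\,d\xi=0.$$

The logarithmic energy of a neutral charge is invariant under Möbius maps. The large-deviation principle for the circular ensemble [22] therefore assigns to $\eta$ the weight $\exp[-\frac12\beta(M\kappa/\pi)^2I(\eta,\eta)]$.

The conductance is the squared norm of an off-diagonal block of $X=1-S$. The eigenvalues of $X$ are $2(1-i\xi_j)\phi(\xi_j)$, with $\phi(\xi)=1/(1+\xi^2)$. On average over $O$ this block carries a fraction $\frac14+\mathcal O(M^{-1})$ of the squared norm of the traceless part of $X$. Up to a factor $1+\mathcal O(M^{-1})$, therefore,

$$\langle g\rangle_O=\sum_j\phi(\xi_j)-\frac1M\Big|\sum_j(1-i\xi_j)\phi(\xi_j)\Big|^2.\tag{21}$$

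The integrals of $\phi\eta$ and $\xi\phi\eta$ are bounded by a constant times $\sqrt{I(\eta,\eta)}$. So for any $A$, outside an event of probability $e^{-A(M\kappa)^2}$, both sums in Eq. (21) are at most $C_AM\kappa$, with $C_A$ independent of $\kappa$. The second term in Eq. (21) is then of order $\kappa\bar g$ and can be dropped.

Fluctuations of $O$ can be dropped as well. As a function of $O$, the conductance has a squared Lipschitz constant of order ${\rm Tr}\,XX^\dagger\le4C_AM\kappa$. Concentration of measure on the group [23] gives

$${\rm Prob}\left(|g-\langle g\rangle_O|>\delta M\kappa\right)\le2\exp\left[-c_A\delta^2(M\kappa)^2/\kappa\right],$$

which is negligible on the scale of Eq. (20) as $\kappa\to0$. Only the first sum in Eq. (21) is left, and Eq. (20) follows [24] with

$$\Psi(x)=\frac1{2\pi^2}\min\left\{I(\eta,\eta):\ \eta\ge-1,\ \textstyle\int\eta=0,\ \int\phi\eta=\pi(x-1)\right\}.\tag{22}$$

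This convex problem can be solved for all $x$. Let $U(\xi)=-\int\ln|\xi-\xi'|\,\eta(\xi')\,d\xi'$. An admissible $\eta$ is optimal, with $\Psi'=-\lambda$, if $U+\pi\lambda\phi$ vanishes where $\eta>-1$ and is non-negative elsewhere. Consider, in the upper half-plane,

$$F(z)=1+\frac i\pi\int\frac{\eta(\xi)\,d\xi}{z-\xi}-i\lambda\phi'(z).$$

Its only singularity is a double pole $\frac12\lambda(z-i)^{-2}$ without residue, and $F=1+\mathcal O(z^{-2})$ at infinity. Conversely, a function with these properties defines $\eta$ through its boundary values,

$${\rm Re}\,F=1+\eta,\qquad\pi\,{\rm Im}\,F=-(U+\pi\lambda\phi)'.$$

If $F_0$ is the constant term of its Laurent series at $z=i$, then $x=F_0-\lambda/8$. The following three functions have the required pole and signs:

$$F=\begin{cases}1-\lambda\,(1-z^2)(1+z^2)^{-2}, & -8\le\lambda\le1,\\[2pt] z\sqrt{z^2-a^2}\,(z^2+3+2a^2)(1+z^2)^{-2}, & \lambda=(1+a^2)^{3/2}>1,\\[2pt] \sqrt{(z^2-a_1^2)(z^2-a_2^2)}\,(z^2-a_3^2)(1+z^2)^{-2}, & \lambda<-8.\end{cases}\tag{23}$$

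The first gives $x=1-\lambda/4$ and the second gives $x=\frac34\lambda^{-1/3}$. Hence

$$\Psi(x)=\begin{cases}\dfrac{27}{128\,x^2}-\dfrac14, & 0<x\le\frac34,\\[6pt] 2(x-1)^2, & \frac34\le x\le3.\end{cases}\tag{24}$$

In the third function $a_1<a_3<a_2$. Put $w_i=\phi(a_i)$. The residue at $z=i$ must vanish, and the potential must be the same at the two ends of the gap $(a_1,a_2)$. These conditions read

$$w_1+w_2+2w_3=1,\qquad\int_{w_2}^{w_1}(w-w_3)\sqrt{\frac{(w_1-w)(w-w_2)}{w^3(1-w)}}\,dw=0.\tag{25}$$

The second makes $w_3$ a weighted mean of $w$. This mean increases with $w_2$, from $0$ as $w_2\to0$ to $w_1$ as $w_2\to w_1$. Equation (25) therefore has exactly one solution for each $\frac14<w_1<1$. The Laurent series then gives

$$x=\frac{1-w_1^2-w_2^2-2w_3^2}{4w_3\sqrt{w_1w_2}},\qquad\Psi'(x)=\frac{1}{2w_3\sqrt{w_1w_2}}.\tag{26}$$

This continues Eq. (24) from $x=3$, where all $w_i=\frac14$, to $x=\infty$.

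The Gaussian part of Eq. (24) has variance $1/4\beta$, in agreement with Ref. [4]. It is markedly asymmetric: it extends to three times the mean, but only a quarter of the mean below it. For ballistic leads, by contrast, it covers $\frac12$ to $\frac32$ times the mean. Smaller conductances require a gap in the $\xi_j$ around zero, and larger ones a pair of gaps that open at $\xi=\pm\sqrt3$. The mechanism is that of the Gross–Witten transition [25].

To summarize, we have obtained the large deviations of the conductance of a chaotic dot with non-ideal many-channel leads, for $\beta=1,2,4$. For one barrier, Eq. (6) holds at every transparency, and Eqs. (11)–(14) give its closed form, including the critical transparency (16). For two opaque barriers the answer is given by Eqs. (24)–(26). Two problems remain open. For one barrier with $\Gamma<2/5$ we have only the variational formula above the mean, and for two barriers of intermediate transparency we have not determined the large deviations.

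---

[1] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **50**, 11263 (1994).

[2] H. U. Baranger and P. A. Mello, Phys. Rev. Lett. **73**, 142 (1994); R. A. Jalabert, J.-L. Pichard, and C. W. J. Beenakker, Europhys. Lett. **27**, 255 (1994).

[3] V. N. Prigodin, K. B. Efetov, and S. Iida, Phys. Rev. Lett. **71**, 1230 (1993).

[4] P. W. Brouwer and C. W. J. Beenakker, J. Math. Phys. **37**, 4904 (1996).

[5] P. Vidal and E. Kanzieper, Phys. Rev. Lett. **108**, 206806 (2012).

[6] A. Jarosz, P. Vidal, and E. Kanzieper, Phys. Rev. B **91**, 180203(R) (2015), arXiv:1412.7970. We use their representation by a Selberg correlation integral, valid for channel-independent transparency.

[7] S. Rodríguez-Pérez, R. Marino, M. Novaes, and P. Vivo, arXiv:1308.2879.

[8] L. H. Oliveira, P. H. S. Bento, and M. Novaes, arXiv:2203.16667.

[9] Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[10] P. Vivo, S. N. Majumdar, and O. Bohigas, Phys. Rev. Lett. **101**, 216809 (2008); Phys. Rev. B **81**, 104202 (2010).

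[11] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[12] For $\beta=1$ and odd $N$, replace $\alpha$ by $\alpha+\frac12$ in Eq. (3). This changes the weight only by a factor $e^{\mathcal O(N)}$, because the determinant lies between $(1\mp\sqrt{1-\Gamma})^N$. The required angular average is the one evaluated in Ref. [6] for $N+1$ ideal modes. It leads to Eq. (4) with $L=\frac12(N+1)$, up to another factor $e^{\mathcal O(N)}$.

[13] The vector equilibrium problem for such systems goes back to A. A. Gonchar and E. A. Rakhmanov. See A. B. J. Kuijlaars, arXiv:0902.1058, and, for touching intervals, K. Deschout and A. B. J. Kuijlaars, arXiv:1203.2749.

[14] The argument is that of G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields **108**, 517 (1997). It was applied to Angelesco ensembles on disjoint intervals by P. Eichelsbacher, J. Sommerauer, and M. Stolz, arXiv:1102.0792. Touching intervals cause no difficulty, because all interactions are repulsive. For the upper bound on the partition function, cut off the logarithm at short distances, which can only increase the weight. The one-body factors in Eq. (4) are integrable and contribute $e^{\mathcal O(N)}$. For the lower bound, apply Jensen's inequality to independent particles with smooth densities supported inside the two intervals. Such densities approximate the minimum energy: contracting each species toward its outer endpoint separates the supports and lowers their mutual energy, after which both can be smoothed.

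[15] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998), Sec. 2.3.

[16] A. B. J. Kuijlaars and P. D. Dragnev, Proc. Am. Math. Soc. **127**, 1065 (1999). The statement is that the equilibrium measure in a continuous external field is at most the positive part of the signed equilibrium measure of any interval containing its support. Here the potential of the other species is monotonic on the interval and, by the equilibrium condition, bounded on the support. It is therefore continuous, even if the supports touch.

[17] The bound $|m(T)|\le1/|{\rm Im}\,T|$ excludes essential singularities at the branch points. The absence of atoms in $\mu$ and $\nu$ excludes poles of $y\,dT$ at the finite ones, and leaves only a simple pole at $\zeta=0$. If $t_+<b$, at least one of these two edges differs from 1 and is soft. If $t_+=b=1$, then $p=q$. In that case $h(q)\ne\sigma$ would give $y$ a double pole at $q$, and the two densities would have opposite signs near $T=1$.

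[18] Let $V_\mu(T)=\int\ln|T-T'|\,d\mu(T')$, similarly $V_\nu$, and $\Omega=3\ln|1+\zeta|-2\ln|\zeta|-\sigma\,{\rm Re}\,\zeta$. Integrate Eq. (10) and fix the constants at $T=\infty$. On sheets 1, 2, and 0 respectively,
$$V_\mu-s\,{\rm Re}\,T=\Omega+\ln D-sC,\qquad V_\nu=\Omega+\ln Dk,\qquad3\ln|T+\epsilon|-V_\mu-V_\nu=\Omega+\ln Dk.$$
The total potential is thus $\ln k+sC$ on the support of $\mu$ and $0$ on that of $\nu$. Integrating it against the two measures gives the energy in the $T$-plane,
$$2\mathcal E=\ln k+s(C-x)+3(V_\mu+V_\nu)(-\epsilon).$$
The sheet-0 relation at $\zeta=-1$ gives $(V_\mu+V_\nu)(-\epsilon)=3\ln|T'(-1)|-\sigma-\ln Dk$, with $|T'(-1)|=D(1+p)(1+q)(r-1)$. Also $C-x=D(3+\sigma\ell)$. Subtracting the value at $s=0$ yields Eq. (12).

[19] Vary $y\,dT$ along one piece of the curve, at fixed $T$. Hard edges and residues do not move, and $y$ is finite at soft edges. The only pole of the variation is therefore at $\zeta=\infty$, so $\delta y=-D\,\delta s/T'(\zeta)$. Expansion at infinity gives $\delta x=-D^2\ell\,\delta s$. Expansion at a soft edge $c$ gives $y'(c)\,\delta T(c)=D\,\delta s$. Here $y'(c)\ne0$, because the estimates following Eq. (7) show that the density vanishes exactly as a square root. At a junction (with $\Gamma\ne\Gamma_c$) one more edge thus starts to move at nonzero speed, while the other speeds are continuous. Now write Eq. (9) as $T=z+C+D^2\ell/z-D^3k/z^2$, with $z=D\zeta$. Lagrange interpolation in $1/z$ shows that the derivative of $D^2\ell$ with respect to one critical value is proportional to the sum of the other two critical points, which is nonzero. Hence $\Phi'''$ jumps.

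[20] Yu. V. Nazarov, in *Quantum Dynamics of Submicron Structures*, edited by H. A. Cerdeira, B. Kramer, and G. Schön (Kluwer, 1995).

[21] B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP **64**, 127 (1986).

[22] F. Hiai and D. Petz, Ann. Inst. H. Poincaré Probab. Statist. **36**, 71 (2000). The argument of note [14] gives it for every $\beta$.

[23] A function with Lipschitz constant $K$ in the Hilbert–Schmidt norm on $SO(M)$, $SU(M)$, or $Sp(M)$ deviates from its mean by more than $t$ with probability at most $2e^{-cMt^2/K^2}$. See G. W. Anderson, A. Guionnet, and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge, 2010), Sec. 4.4. The determinant of $O$ does not affect $S$.

[24] At finite $\kappa$ the constraint is $\eta\ge-(1+\kappa^2\xi^2)^{-1}$, and $(M\kappa)^{-1}\sum_j\phi(\xi_j)=(1+\kappa)^{-1}+\pi^{-1}\int\phi\eta$. This constraint is stronger than the one in Eq. (22), which gives one inequality. For the other, the minimizers (23) obey $\eta\ge-1$ and $\eta=\mathcal O(\xi^{-2})$. For any $\delta>0$, the function $(1-\delta)\eta$ therefore satisfies the finite-$\kappa$ constraint once $\kappa$ is small enough.

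[25] D. J. Gross and E. Witten, Phys. Rev. D **21**, 446 (1980).
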